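\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{bthm}{Background Theorem}
\newtheorem*{mainest}{Main Estimate}

\newcommand{\T}{\mathcal T}
\newcommand{\MM}{\mathcal M}
\newcommand{\com}[1]{\mathrm{Comb}_{#1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title{Long pants decompositions by elementary counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guth, Parlier and Young proved that a Weil--Petersson random surface of genus $g$ has total pants length at least $g^{7/6-\varepsilon}$. Their proof depends on a lower bound for the volume of moduli space which comes from decorated Teichm\"uller theory and algebraic geometry. We prove the theorem, volume bound included, from Wolpert's formula, the collar theorem and comparisons of area. We also give a short proof of the companion theorem about random gluings of triangles.
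\end{abstract}

\maketitle

A pants decomposition of a closed orientable surface of genus $g\ge2$ is a family of $3g-3$ disjoint simple closed curves which cut it into three-holed spheres. When the surface carries a metric, its \emph{total pants length} is the infimum, over all such families, of the sum of the lengths of the curves.

Here is what is known for hyperbolic surfaces. Work of Buser and Sepp\"al\"a \cite{BuSe} bounds the total pants length by $Cg^2$, and Parlier \cite{Parlier} has recently lowered this to $C(g\log g)^{3/2}$. The surfaces with large systole found by Buser and Sarnak \cite{BuSa} have total pants length at least $cg\log g$. The best known lower bound is the following theorem of Guth, Parlier and Young \cite{GPY}, in which the moduli space $\MM_g$ carries the probability measure proportional to Weil--Petersson volume.

\begin{theorem}\label{thm:hyp}
There is a constant $c>0$ such that, for $g\ge3$, a random surface in $\MM_g$ has total pants length at least $cg^{7/6}$ with probability at least $1-e^{-g}$. In particular, for every $\varepsilon>0$, the probability that its total pants length is at least $g^{7/6-\varepsilon}$ tends to $1$ as $g\to\infty$, and such surfaces exist in every large genus.
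\end{theorem}

(The second sentence is the statement in \cite{GPY}. The first is implicit in the calculation there.)

The proof in \cite{GPY} compares two volumes. The volume of the set of surfaces with a short pants decomposition is easy to bound from above. The hard ingredient is that $\MM_g$ has volume at least $c^gg^{2g}$, and this is quoted from Schumacher and Trapani \cite{ST}. They deduce it from Penner's estimate for once-punctured surfaces \cite{Penner}, which rests on the cell decomposition of decorated Teichm\"uller space. The deduction identifies volumes with intersection numbers and uses ample divisors on the Deligne--Mumford compactification. Much sharper estimates are now available \cite{Mir13,MZ}, and they use recursions among intersection numbers.

Our observation is that one elementary computation bounds both volumes. We write down a box in a single system of Fenchel--Nielsen coordinates, with pants arranged in a row and cuffs that get longer along the row. Up to exponential factors, its volume is $g^{4g}$. A surface has only about $g^{2g}$ preimages in the box, because its $2g-2$ pairs of pants can be recovered one after another, with $O(g)$ choices at each step. Dividing gives the volume bound.

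The comparison of two volumes, and the upper bound, are taken from \cite{GPY}. Removing one pair of pants at a time from the boundary is the idea of Mirzakhani's recursion \cite{Mir07}. Our lower bound can be seen as a crude, one-sided relative of the form which that recursion takes for ribbon graphs \cite{BCSW,ABC}, although no recursion or identity is used. The device of widening a collar until it touches itself comes from Buser's proof of Bers' theorem \cite[Chapter 5]{Buser}.

Guth, Parlier and Young also treat a discrete model, which goes back to Brooks and Makover \cite{BM}. For even $N$, let $\com N$ be the set of isomorphism classes of closed connected orientable surfaces glued from $N$ unit equilateral triangles, with the uniform measure.

\begin{theorem}\label{thm:comb}
There is a constant $c>0$ such that a random surface in $\com N$ has total pants length at least $cN^{7/6}$ with probability tending to $1$ as $N\to\infty$.
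\end{theorem}

The original proof pushes the curves into the $1$-skeleton, separates them again by surgery, and slides certain disks from one pair of pants to the next. A delicate argument shows that the sliding stops. We measure a curve instead by its crossings with the dual graph, as in \cite{CE,CHM}, so that no surgery is needed. We keep the slide from \cite{GPY}, but break ties in the usual way with generic weights, so that it never has to be iterated.

Section 1 counts the topological types of pants decompositions. Section 2 proves Theorem \ref{thm:hyp}. Section 3 proves Theorem \ref{thm:comb} and is independent of Section 2.

\medskip
\noindent\textbf{Notation:} The letter $C$ denotes an absolute constant which may change from line to line. As in \cite{GPY}, we neglect exponential factors: $A\lesssim B$ means $A\le C^gB$ in Sections 1 and 2, and $A\le C^NB$ in Section 3. Thus $g^g\lesssim g!$. We write $\ell$ for total length.

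\section{Counting topological types}

The \emph{type} of a pants decomposition is the connected trivalent graph with a vertex for each pair of pants and an edge for each curve. Two decompositions of the same type differ by an orientation-preserving homeomorphism.

\begin{lemma}\label{lem:types}
The number of types in genus $g$ is $\lesssim g^g$.
\end{lemma}

\begin{proof}
The graph has $2g-2$ vertices and $3g-3$ edges. Cutting the $g$ edges outside a spanning tree at their midpoints gives a tree with $4g-3$ edges and $2g$ leaves. A walk around a tree with $m$ edges encodes it by a word of $2m$ brackets, so there are at most $4^{4g}$ such trees. There are at most $(2g)^g$ ways to pair up the leaves again.
\end{proof}

\section{Volumes in the moduli space of hyperbolic metrics}

Let $\Sigma$ be an oriented surface of genus $g\ge3$. A pants decomposition $\gamma_1,\dots,\gamma_{3g-3}$ of $\Sigma$ gives Fenchel--Nielsen coordinates on the Teichm\"uller space $\T_g$, consisting of lengths $l_i>0$ and twists $\tau_i\in\mathbb R$. The Dehn twist about $\gamma_i$ changes $\tau_i$ by $l_i$ and fixes the other coordinates. All we need to know about the Weil--Petersson metric is the following formula.

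\begin{bthm}[Wolpert \cite{Wolpert}]
In any system of Fenchel--Nielsen coordinates, Weil--Petersson volume is the Lebesgue measure $\prod_i dl_i\,d\tau_i$.
\end{bthm}

The projection $\pi\colon\T_g\to\MM_g$ is a local isometry off a null set. So if $\pi$ is at most $m$-to-one on a Borel set $B$, then
\begin{equation}\label{eq:proj}
\Vol B\le m\Vol\pi(B),
\end{equation}
and in any case $\Vol\pi(B)\le\Vol B$.

We also use a textbook packing bound \cite[Lemma 6.6.4]{Buser}, whose proof we recall.

\begin{bthm}\label{bt:count}
A closed hyperbolic surface of genus $h$ has at most $Che^{L}$ simple closed geodesics of length at most $L$.
\end{bthm}

\begin{proof}
By the collar theorem \cite[Theorem 4.1.6]{Buser}, the points of injectivity radius at most $\arcsinh 1$ lie in disjoint annuli around at most $3h-3$ simple closed geodesics. Every other simple closed geodesic meets the thick part, where the injectivity radius exceeds $\arcsinh1>1/2$. By area, a maximal $1$-separated subset of the thick part has at most $Ch$ points. A closed geodesic of length at most $L$ which meets the thick part is freely homotopic to a loop of length at most $L+2$ based at one of these points. The lifts of such a point to the hyperbolic plane are $1$-separated, so by area again it carries at most $Ce^L$ homotopy classes of such loops.
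\end{proof}

We begin with the upper bound of \cite{GPY}.

\begin{lemma}\label{lem:upper}
The surfaces of total pants length less than $L$ form a subset of $\MM_g$ of volume $\lesssim g^{-5g}L^{6g-6}$.
\end{lemma}

\begin{proof}
Replacing the curves of a pants decomposition by their geodesics gives a pants decomposition which is no longer. So each of these surfaces lies in the image of the set
\[
\Bigl\{\,0\le\tau_i<l_i,\quad \sum l_i\le L\,\Bigr\}
\]
in the coordinates attached to some type. In the $6g-6$ variables $\tau_i$ and $l_i-\tau_i$ this set is a simplex, of volume $L^{6g-6}/(6g-6)!$. Now apply Lemma \ref{lem:types}.
\end{proof}

The lower bound rests on the fact that there are few ways to shorten the boundary of a surface by removing a pair of pants. Let $Y$ be a compact connected oriented hyperbolic surface with non-empty geodesic boundary. Call an embedded pair of pants $P\subset Y$ with geodesic boundary \emph{removable} if
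\[
\partial Y\subset\partial P\qquad\text{and}\qquad \ell(\partial P\setminus\partial Y)\le\ell(\partial Y)-6 .
\]

\begin{lemma}\label{lem:remove}
The surface $Y$ contains at most $C|\chi(Y)|$ removable pairs of pants.
\end{lemma}

\begin{proof}
Let $P$ be removable, and form $\widehat P$ by attaching an infinite funnel to $P$ along each curve of $\partial P\setminus\partial Y$. An embedded collar of width $r$ along $\partial Y$ in $\widehat P$ has area $\ell(\partial Y)\sinh r$. It lies in the $r$-neighborhood of $P$, which has area $2\pi+\ell(\partial P\setminus\partial Y)\sinh r$. Hence $6\sinh r\le2\pi$, and so $r<1$.

Widen the collar until it first touches itself. The two perpendiculars from a point of contact to $\partial Y$ form a simple geodesic arc $a$ of length less than $2$, orthogonal to $\partial Y$ at both ends. This arc lies in $P$, since a geodesic which enters a funnel never returns.

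The arc $a\subset Y$ determines $P$. Indeed, take a regular neighborhood of the union of $a$ and the components of $\partial Y$ which it meets. Since $a$ is essential in $P$, this is a pair of pants whose complement in $P$ consists of annuli, and we recover $P$ by straightening its boundary curves.

Finally, the double of $Y$ is a closed surface of genus $|\chi(Y)|+1$, on which the double of $a$ is a simple closed geodesic of length less than $4$. By Background Theorem \ref{bt:count} there are at most $C|\chi(Y)|$ possibilities for $a$.
\end{proof}

\begin{proposition}\label{prop:lower}
$\Vol\MM_g\gtrsim g^{2g}$.
\end{proposition}

\begin{proof}
Build $\Sigma$ from a row of pairs of pants $P_1,\dots,P_{2g-2}$. Glue $P_j$ to $P_{j+1}$ along one curve when $j$ is odd and along two curves when $j$ is even:
\[
P_1-P_2=P_3-P_4=\ \cdots\ =P_{2g-3}-P_{2g-2}.
\]
Glue the two free cuffs of $P_1$ to each other, do the same for $P_{2g-2}$, and call the resulting two curves the \emph{end curves}. For $1\le j\le2g-3$ put $Y_j=P_1\cup\dots\cup P_j$. Apart from the end curves, each curve of the decomposition belongs to exactly one $\partial Y_j$. Let $B\subset\T_g$ be the set where $0\le\tau_i<l_i$ for all $i$, and
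\begin{itemize}
\item the end curves have lengths in $[1,2]$;
\item $7j\le\ell(\partial Y_j)\le7j+1$ for each $j$;
\item for even $j$, the first of the two curves of $\partial Y_j$ has length in $[j,2j]$.
\end{itemize}

The set $B$ is a product, with one factor for each end curve and one for each $j$. The factors of the end curves have volume at least $1$. Every curve of $\partial Y_j$ has length at least $j$, so its twist ranges over an interval of length at least $j$. The length coordinates of $\partial Y_j$ range over a set of measure $1$ if $j$ is odd, and of measure $j$ if $j$ is even. So the $j$th factor has volume at least $j$ or $j^3$ respectively, and
\begin{equation}\label{eq:box}
\Vol B\ \ge\ \prod_{k=1}^{g-2}(2k)^3(2k+1)\ \ge\ \bigl((g-2)!\bigr)^4\ \gtrsim\ g^{4g}.
\end{equation}

Now fix $X\in\MM_g$ and orient the curves $\gamma_i$. A point of $B$ above $X$ is given by a marking $\Sigma\to X$, which turns the $\gamma_i$ into a list of oriented geodesics on $X$. This list determines the point. Indeed, two markings with the same list differ by a mapping class which preserves each $\gamma_i$ and each of its sides. Such a class is a product of Dehn twists about the $\gamma_i$, and the conditions $0\le\tau_i<l_i$ force the product to be trivial.

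We count the possible lists, realizing the $P_j$ and $Y_j$ in $X$ with geodesic boundary. The two end curves and the curve $\partial Y_{2g-3}$ have length at most $14g$. By Background Theorem \ref{bt:count} there are at most $(Cge^{14g})^3\lesssim1$ choices for these three geodesics, and $Y_{2g-3}$ is one of the two sides of the last. Suppose that $Y_j$ has been chosen, where $j\ge2$. Since
\[
\partial P_j=\partial Y_j\sqcup\partial Y_{j-1}\qquad\text{and}\qquad \ell(\partial Y_{j-1})\le 7j-6\le\ell(\partial Y_j)-6,
\]
the pair of pants $P_j$ is removable in $Y_j$. As $\chi(Y_j)=-j$, Lemma \ref{lem:remove} leaves at most $Cj$ choices for $P_j$, and hence for $Y_{j-1}$. When we reach $Y_1$, all the geodesics are known. Ordering the two curves of $\partial Y_j$ for each even $j$, and orienting all the curves, costs a factor of at most $2^{4g}$. The number of lists is therefore
\[
\lesssim\ \prod_{j=2}^{2g-3}Cj\ \lesssim\ g^{2g}.
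\]
By \eqref{eq:proj} and \eqref{eq:box}, $\Vol\MM_g\gtrsim g^{4g}/g^{2g}=g^{2g}$.
\end{proof}

Take $L=cg^{7/6}$ with $c\le1$. By Lemma \ref{lem:upper} and Proposition \ref{prop:lower}, the probability that the total pants length is less than $L$ is at most
\[
C^g\,g^{-7g}L^{6g-6}\ \le\ C^gc^{6g-6}\ \le\ (Cc)^g ,
\]
where $C$ does not depend on $c$. For small $c$ this is at most $e^{-g}$, and Theorem \ref{thm:hyp} follows.

\section{The combinatorial model}

For $\Sigma\in\com N$, let $G\subset\Sigma$ be the graph dual to the triangulation. It is connected and trivalent, it has $N$ vertices, and its faces are disks. The pair $(\Sigma,G)$, up to homeomorphism, determines the triangulation. By Euler's formula the genus satisfies $g\le(N+2)/4$.

Spheres and tori have no pants decompositions, and we give them infinite total pants length. The convention is harmless, since the genus is typically close to $N/4$ \cite{GM}.

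\subsection{Counting triangulations}

\begin{lemma}\label{lem:total}
$\Card\com N\gtrsim N^{N/2}$.
\end{lemma}

\begin{proof}
Fix an $(N+2)$-gon cut by diagonals into $N$ triangles. Its sides can be paired in $1\cdot3\cdots(N+1)\gtrsim N^{N/2}$ ways, and each pairing, glued orientably, gives an element of $\com N$. The map from the polygon onto a given surface, and hence the pairing, is determined by its restriction to one triangle. So each surface arises at most $6N$ times.
\end{proof}

We will also use the classical fact that there are at most $16^m$ connected graphs with $m$ edges in the oriented sphere, up to homeomorphism. To see this, walk around a spanning tree. Record the two visits to each tree edge by one kind of brackets, and the two ends of each other edge by a second kind. The resulting word has length $2m$ and determines the embedded graph.

\subsection{Pants decompositions of least weight}

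In what follows, a curve which crosses $G$ does so transversely and away from the vertices.

\begin{lemma}\label{lem:cross}
There is a constant $C_1$ such that if $\Sigma$ has total pants length less than $L$, then some pants decomposition crosses $G$ at most $C_1L$ times.
\end{lemma}

\begin{proof}
Take a piecewise linear pants decomposition of total length less than $L$, and draw $G$ at random as follows. Choose a uniform point $p$ in the disk of radius $1/10$ about the center of each triangle, choose a uniform point $q$ on each edge, and join each $p$ by segments to the points $q$ on the three sides of its triangle.

Let $s$ be a segment of small length $\delta$ in a triangle. Then $s$ is at distance at least $1/20$ either from the central disk or from the sides. In the first case it subtends an angle at most $C\delta$ at $p$, and in the second case at $q$. Fixing that endpoint and varying the other, we see that $pq$ meets $s$ with probability at most $C\delta$. So the expected number of crossings is at most $CL$, and almost surely they are all transverse. Since all the drawings of $G$ are isotopic, the lemma follows.
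\end{proof}

Give the edges of $G$ weights in $[1,2]$ which are linearly independent over $\mathbb Q$. The \emph{weight} of a pants decomposition is the sum, over its crossings, of the weights of the edges crossed. Only finitely many values lie below any bound, so there is a decomposition of least weight.

Cut $\Sigma$ along such a decomposition. In each pair of pants $P$, call a component of $G\cap P$ a \emph{strand} if it contains no vertex of $G$. A strand is an arc with both ends on $\partial P$. Two strands are \emph{parallel} if they are opposite sides of a rectangle whose other two sides lie in $\partial P$.

\begin{lemma}\label{lem:least}
In a decomposition of least weight, no strand cuts off a disk from its pair of pants. The rectangle between two parallel strands contains either none or all of the vertices of $G$.
\end{lemma}

\begin{proof}
If a strand cut off a disk, we could push $\partial P$ across the disk and just past the strand. This would remove at least two crossings and create none.

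Let $R$ be the rectangle between two parallel strands, and let $b$ and $b'$ be its open sides in $\partial P$. Push $b$ across $R$, staying between the strands, until it lies just short of $b'$. This trades the crossings of $b$ for those of $b'$. We can equally push $b'$ towards $b$, so by minimality $b$ and $b'$ have the same weight. By linear independence, each edge of $G$ crosses $b$ as often as it crosses $b'$. But for an edge from a vertex inside $R$ to a vertex outside $R$, these two numbers have odd sum. So there is no such edge, and the claim follows because $G$ is connected.
\end{proof}

\subsection{Counting surfaces with a short decomposition}

\begin{mainest}
Let $M$ be an integer with $N\le M\le N^2$. The number of surfaces in $\com N$ with a pants decomposition crossing $G$ at most $M$ times is $\lesssim N^{N/4}(M/N)^{3N/2}$.
\end{mainest}

\begin{proof}
Fix the genus $g$. On each such surface take a decomposition of least weight. If its $i$th curve has $l_i$ crossings, then $\sum l_i\le2M$. Also $l_i\ge1$, because the faces of $G$ are disks.

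Recall that disjoint essential arcs in a pair of pants fall into at most three parallel classes, and that the number of arcs in each class is determined by the numbers of endpoints on the three cuffs. (If an arc is named by the cuffs it joins, then after renumbering the classes are among $12,13,23$ or among $11,12,13$.) By Lemma \ref{lem:least} this applies to the strands. Call a maximal family of parallel strands with no vertex between them a \emph{band}. By the same lemma each parallel class is a single band, with at most one exception in the whole surface. The exceptional class consists of two bands, with all the vertices of $G$ between them.

The \emph{diagram} of a pair of pants $P$ is the planar graph obtained from $\partial P\cup(G\cap P)$ by keeping one strand from each band, with the three cuffs labeled. It is connected. Indeed, a simple loop in $P$ which misses $\partial P\cup G$ bounds a disk in a face of $G$, and this disk cannot contain a cuff. So $\partial P\cup(G\cap P)$ is connected, and deleting parallel copies of strands keeps it so. If $P$ contains $A$ vertices of $G$, then its diagram is trivalent, with $A$ vertices inside $P$ and at most $3A+8$ on $\partial P$. Hence there are at most $C^{A+1}$ possible diagrams.

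We can rebuild $(\Sigma,G)$ from the following data.
\begin{enumerate}
\item The type of the decomposition. By Lemma \ref{lem:types} there are $\lesssim g^g\lesssim N^{N/4}$ choices.
\item The number of vertices in each pair of pants, and its diagram. There are at most $2^{N+2g}C^{N+2g}\lesssim1$ choices.
\item The size of one of the two exceptional bands, if they exist. There are at most $2M\lesssim1$ choices.
\item The numbers $l_i$, and twists $t_i\in\{0,\dots,l_i-1\}$.
\end{enumerate}
Indeed, the diagrams and the $l_i$ tell us how many strand endpoints lie on each cuff. Together with (3), this gives the size of every band, and so determines $G\cap P$ for every $P$. The twist $t_i$ selects one of the $l_i$ ways to match the crossing points on the two sides of the $i$th curve.

The $6g-6$ integers $t_i$ and $l_i-t_i$ are non-negative and have sum at most $2M$. Since $6g-6\le3N/2$, the number of choices in (4) is at most
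\[
\binom{2M+3N/2}{3N/2}\lesssim\Bigl(\frac MN\Bigr)^{3N/2}.
\]
Multiplying these bounds and summing over the at most $N$ values of $g$ gives the estimate.
\end{proof}

Finally, take $M=\lfloor C_1cN^{7/6}\rfloor$, which lies between $N$ and $N^2$ when $N$ is large. By Lemmas \ref{lem:total} and \ref{lem:cross} and the Main Estimate, the proportion of surfaces with total pants length less than $cN^{7/6}$ is at most
\[
C^N\,N^{-N/2}\,N^{N/4}\bigl(C_1cN^{1/6}\bigr)^{3N/2}=\bigl(C\,(C_1c)^{3/2}\bigr)^N ,
\]
where $C$ does not depend on $c$. For small $c$ this tends to $0$, and Theorem \ref{thm:comb} follows.

\end{document}
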